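# Complexity of Closed 3-Manifolds: the Logarithmic Term in the Volume Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** The complexity $c(M)$ of a closed hyperbolic 3-manifold is at least $\operatorname{Vol}(M)/V$, where $V$ is the volume of the regular ideal tetrahedron. We determine the order of the next term. Namely, we show that $c(M)\ge\|M\|+\kappa\log(4c(M))$ for every closed orientable 3-manifold of positive complexity, where $\|M\|$ is the Gromov norm and $\kappa>0$ is an absolute constant. We also show that the logarithm is optimal. For large primes $p\equiv7\pmod{12}$, the compactified Bianchi modular manifold whose level is an Eisenstein prime of norm $p$ is hyperbolic, and both its complexity and its Gromov norm equal $p/6+O(\log p)$.

Hyperbolic volume is the basic source of lower bounds for Matveev's complexity [14]. Anisov [1] observed that the bound $c(M)\ge\operatorname{Vol}(M)/V$ is an equality for the cyclic covers of the figure eight knot complement. He left open whether a closed hyperbolic manifold can satisfy $c(M)=\lceil\operatorname{Vol}(M)/V\rceil$. Later work on closed manifolds gave exact values for families of lens spaces [11, 13] and bounds with a bounded gap for certain Dehn fillings, whose volumes stay bounded [12]. It also gave two-sided linear bounds for Löbell and Fibonacci manifolds [15]. Francaviglia, Frigerio and Martelli [5] found closed hyperbolic manifolds for which the ratio of stable complexity to Gromov norm tends to 1. As far as we know, it was not known whether the difference $c(M)-\operatorname{Vol}(M)/V$ has to grow with the volume, nor how slowly it can grow.

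We prove that the least value of this difference, over closed hyperbolic manifolds of volume at least $v$, has order exactly $\log v$. The lower bound is proved in Section 2, for all closed orientable manifolds. Section 3 estimates the hyperbolic volume of a manifold from an almost hyperbolic metric on it, with an additive error. In Section 4 this estimate is applied to three-dimensional analogues of the modular curves $X_0(p)$, which realize the logarithmic order. The facts we quote are collected in Section 1.

## 1. Definitions

All manifolds are connected and oriented. The letters $C,C_1,C_2$ denote positive absolute constants; the value of $C$ may change from line to line.

**Definition 1.** A *singular triangulation* of a closed 3-manifold presents it as a finite set of tetrahedra whose faces are glued in pairs by affine maps. The *complexity* $c(M)$ is the least number of true vertices in an almost simple spine of $M$.

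We use complexity only through the following theorem.

**Theorem 1** [14]. *Complexity is additive under connected sum, and $c(M)$ is at most the number of tetrahedra in any singular triangulation of $M$. A closed irreducible manifold with $c(M)>0$ has a one-vertex singular triangulation with exactly $c(M)$ tetrahedra. The closed prime manifolds of complexity zero are $S^3$, $\mathbb RP^3$, $L_{3,1}$ and $S^2\times S^1$.*

**Definition 2.** The *Gromov norm* $\|M\|$ is the infimum of the $\ell^1$-norms of real singular cycles representing the fundamental class of $M$.

**Theorem 2** [7, 17, 18, 19]. *The Gromov norm of closed 3-manifolds is additive under connected sum. If $M$ is closed and irreducible, then $V\|M\|$ is the total volume of the hyperbolic pieces in the geometric decomposition of $M$.*

**Definition 3.** The *signed volume* of an oriented ideal tetrahedron in $\mathbb H^3$ is its volume, with the sign given by the orientation. It is zero if two vertices coincide. The *distortion* $\delta(\tau)$ of a Euclidean triangle $\tau$ is the logarithm of the ratio of its longest side to its shortest side.

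Put one vertex of an ideal tetrahedron at $\infty$. The other three span a triangle $\tau\subset\mathbb C$, whose angles are the dihedral angles of the tetrahedron. As a function of these angles, the volume has a unique maximum $V$, at the equilateral triangle, and this maximum is nondegenerate [19, Chap. 7]. Hence there is $\eta_0>0$ with the following property. If the signed volume $\nu$ is at least $V-\eta_0$, then $\tau$ is positively oriented and
$$\delta(\tau)\le\tfrac12,\qquad \delta(\tau)^2\le C(V-\nu).\tag1$$

## 2. Closed manifolds: a lower bound

We send the vertex of a minimal triangulation to infinity and look at its link. The link is a sphere, and it gets mapped to the plane with almost all triangles almost equilateral. The next lemma, a discrete relative of the Moser–Trudinger inequality [16], gives the cost of such a map.

**Lemma 1.** *Consider a singular triangulation of $S^2$ with $N$ triangles, of which $b$ are called bad and the rest good. Suppose that the good triangles are mapped to the plane by orientation-preserving affine embeddings that agree on common edges, and that all their distortions are at most $1/2$. Let $E=\sum\delta(\tau)^2$, the sum being over good triangles. Then*
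$$\log N\le C(b+E).$$

*Proof.* Lengths and areas are measured in the plane. The total area of a set of good triangles is the sum of the signed areas of the closed polygons that form the image of its boundary. Therefore
$$\text{total area}\le(\text{length of the boundary})^2.\tag2$$
In particular, a nonempty set of good triangles has nonempty boundary. So $b\ge1$, and the good triangles form at most $3b$ components under adjacency along edges.

For a good triangle $\tau$, let $u(\tau)$ be the logarithm of its longest side. Put $I(\tau)=[u(\tau)-\delta(\tau),\,u(\tau)]$; this interval contains the logarithms of all three sides. Let $m(s)$ be the number of good triangles with $s\in I(\tau)$. For $j\in\mathbb Z$, let $n_j$ be the number of good triangles with $j-1<u(\tau)\le j$, and let $E_j$ be their contribution to $E$.

Fix $s\in[j,j+1]$ and consider the set of good triangles with $u(\tau)\le s$. Each boundary edge of this set has length at most $e^{j+1}$. On its other side lies either a bad triangle or a good triangle $\tau'$ with $s\in I(\tau')$. So there are at most $3(b+m(s))$ boundary edges. The set contains the $n_j$ triangles above, and each of them has area at least $e^{2j}/C$. By (2),
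$$n_j\le C_1(b+m(s))^2.$$
By the Cauchy–Schwarz inequality,
$$\int_j^{j+1}m(s)\,ds\le\sum_{j<u(\tau)\le j+2}\delta(\tau)\le\sqrt{(E_{j+1}+E_{j+2})(n_{j+1}+n_{j+2})}.$$
Choosing $s$ to minimize $m(s)$, we get
$$n_j\le C_2b^2+C_2(E_{j+1}+E_{j+2})(n_{j+1}+n_{j+2}).$$
Put $K_j=\max(C_2b^2,\ \max_{i\ge j}n_i)$. Then $K_j\le K_{j+1}\bigl(1+2C_2(E_{j+1}+E_{j+2})\bigr)$, and $K_j=C_2b^2$ for large $j$. Hence every $n_j$ is at most
$$K=C_2b^2e^{4C_2E}.$$

It remains to count the indices $j$ with $n_j>0$. If two good triangles share an edge, their intervals $I(\tau)$ meet. So the intervals of one component cover a single interval, of length at most the sum of the distortions in that component. The number of such indices is therefore at most $\sum\delta(\tau)+6b\le\sqrt{NE}+6b$. Thus
$$N\le b+K(\sqrt{NE}+6b),$$
which gives $N\le K^2E+2b+12Kb$. Take logarithms and use $b\ge1$. ∎

**Theorem 3.** *There is an absolute constant $\kappa>0$ such that every closed orientable 3-manifold with $c(M)>0$ satisfies*
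$$c(M)\ge\|M\|+\kappa\log(4c(M)).$$

*Proof.* Both $c$ and $\|\cdot\|$ are additive, prime summands of complexity zero have norm zero, and $\prod 4c_i\ge4\sum c_i$ for positive integers $c_i$. So we may assume that $M$ is irreducible. Take a one-vertex triangulation with $n=c(M)$ tetrahedra and lift it to the universal cover $\widetilde M$. We assign to each tetrahedron $t$ a signed volume $\nu(t)\le V$ so that
$$\sum_t\nu(t)=V\|M\|.\tag3$$

First let $M=\mathbb H^3/G$. Following Thurston [19], choose $\xi\in\partial\mathbb H^3$ with trivial stabilizer in $G$, and map the vertices of $\widetilde M$ equivariantly onto the orbit $G\xi$. Let $\nu(t)$ be the signed volume of the resulting ideal tetrahedron. To check (3), map the vertices instead onto the orbit of a point $x\in\mathbb H^3$. The straightened tetrahedra form a fundamental cycle, so their signed volumes add up to $\operatorname{Vol}(M)$. Now let $x\to\xi$. A tetrahedron with four distinct vertices in $\widetilde M$ has four distinct limit points, so its signed volume tends to $\nu(t)$. Any other tetrahedron has volume zero throughout.

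If $M$ has no hyperbolic piece, put $\nu(t)=0$. In the remaining case, isotope the vertex into a thin collar of a decomposing torus, outside all the pieces. Let $P\subset\widetilde M$ be a component of the preimage of a hyperbolic piece, and identify its interior with $\mathbb H^3$. Each component of $\widetilde M\setminus P$ corresponds to a cusp point of $\partial\mathbb H^3$. This defines a map $f_P$ from the vertices of $\widetilde M$ to $\partial\mathbb H^3$.

The pieces of $\widetilde M$ are arranged in a tree. Hence three given vertices have distinct images under $f_P$ for at most one $P$. If the four vertices of a lift of $t$ have distinct images under some $f_P$, let $\nu(t)$ be the signed volume of the ideal tetrahedron they span. Otherwise put $\nu(t)=0$.

To check (3) in this case, pass to the cover $\widetilde M/\operatorname{Stab}(P)$ and collapse each component of the complement of the piece to a point. This is a map to the end compactification of the piece, and it collapses all but finitely many tetrahedra. The remaining ones form a cycle of degree one with vertices at the cusps. After straightening, their signed volumes add up to the volume of the piece. Summing over the pieces and using Theorem 2 gives (3).

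Now put
$$\Delta=\sum_t(V-\nu(t))=V(n-\|M\|).$$
Fix a vertex $\tilde v$ of $\widetilde M$. Its link is a sphere with $4n$ triangles, four for each tetrahedron $t$. Call these four triangles good if $\nu(t)\ge V-\eta_0$, and bad otherwise.

Choose coordinates in which the image of $\tilde v$ is $\infty$; in the last case, do this once for each $P$. A good triangle is then mapped to the triangle in $\mathbb C$ spanned by the other three vertices of its tetrahedron. These maps agree on common edges. Indeed, in the last case two good tetrahedra with a common face use the same $P$, because the vertices of that face have distinct images.

There are at most $4\Delta/\eta_0$ bad triangles, and $E\le C\Delta$ by (1). Lemma 1 gives $\log(4n)\le C\Delta$. ∎

There are only finitely many closed irreducible manifolds of bounded complexity, so Theorem 3 has the following consequence.

**Corollary 1.** *For every $k$, only finitely many closed orientable hyperbolic 3-manifolds satisfy $c(M)\le\operatorname{Vol}(M)/V+k$. In particular, only finitely many satisfy $c(M)=\lceil\operatorname{Vol}(M)/V\rceil$.*

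## 3. Almost hyperbolic metrics: a volume estimate

Suppose that a metric has curvature at most $-1+\varepsilon$. The theorem of Besson, Courtois and Gallot [2, 3] then bounds the hyperbolic volume from below, with an error proportional to the whole volume. This is how it is applied to Dehn filling in [6]. We need an error proportional only to the size of the region where the metric is not hyperbolic. We get it from their natural map, by keeping track of the losses in the estimate of its Jacobian. For an analytic approach to almost hyperbolic metrics, see [9].

Put $\varepsilon=10^{-4}$.

**Theorem 4.** *Let $g$ be a metric on a closed 3-manifold $M$ with sectional curvatures in $[-1-\varepsilon,-1+\varepsilon]$. Suppose that the curvature is $-1$ outside a union of $N$ closed balls of radius $1$. Then $M$ is hyperbolic, and its hyperbolic volume satisfies*
$$\operatorname{Vol}(M)\ge\operatorname{Vol}(M,g)-CN.$$

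*Proof.* The manifold is hyperbolic by geometrization [17]. Let $X$ be the universal cover of $(M,g)$. The identity of $M$ induces an equivariant homeomorphism $\partial\mathbb H^3\to\partial X$.

The *natural map* $F\colon\mathbb H^3\to X$ sends a point $y$ to the barycenter of the image of the visual measure at $y$. It is equivariant and of class $C^1$, and it descends to a map of degree one [3]. Fix $y$ and put $x=F(y)$. For a unit vector $v$ at $y$, let $u=u(v)$ be the unit vector at $x$ pointing to the corresponding point of $\partial X$. All integrals over unit spheres are taken with respect to the uniform probability measure. Differentiating the barycenter equation $\int u\,dv=0$ gives, as in [3],
$$K\circ dF=2A,\qquad A=\int u\otimes v\,dv,\qquad K=\int\operatorname{Hess}_xB_{u}\,dv.$$
Here $B_\theta$ is the Busemann function of the ray with initial vector $\theta$. Thus $|\operatorname{Jac}F(y)|=8|\det A|/\det K$.

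*Step 1: linear algebra.* Put $H=\int u\otimes u\,dv$, so that $\operatorname{tr}H=1$ and $I-H>0$. The orthogonal projection of the function $u(v)$ onto the linear functions of $v$ is $3Av$. Hence
$$Q=H-3AA^{T}=\int(u-3Av)\otimes(u-3Av)\,dv\ \ge0.$$
Using the Frobenius norm, put $\eta=|H-I/3|^2$ and $D=\eta+\operatorname{tr}Q$. We claim that
$$\frac{8|\det A|}{\det(I-H)}\le e^{-D/14}.\tag4$$
We may assume $\det A\ne0$. Since $H\le I$,
$$27(\det A)^2=\det H\cdot\det(I-H^{-1/2}QH^{-1/2})\le e^{-\operatorname{tr}Q}\det H.$$
Let $h_i$ be the eigenvalues of $H$, and let $e_2,e_3$ be their elementary symmetric functions. Then $\det(I-H)=e_2-e_3$ and $e_2^2\ge3e_3$. Also
$$\frac{e_2}{e_3}=9+\sum_i\frac{(3h_i-1)^2}{h_i}\ge9+9\eta .$$
Since $\eta\le2/3$, it follows that
$$\frac{8\sqrt{e_3/27}}{e_2-e_3}=\frac{\sqrt{3e_3}}{e_2}\cdot\frac89\cdot\frac{e_2}{e_2-e_3}\le\frac{8+8\eta}{8+9\eta}\le1-\frac\eta{14}.$$
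This proves (4); compare [2, Appendix B].

Next write $3A=PO$, where $P\ge0$ is symmetric and $O$ is a linear isometry. Then $P^2=3(H-Q)$, so
$$|P-I|^2\le|P^2-I|^2\le18(\eta+|Q|^2)\le18D.$$
Therefore
$$\int|u-Ov|^2\,dv=\operatorname{tr}Q+\tfrac13|P-I|^2\le7D.\tag5$$

*Step 2: the Jacobian.* For a unit vector $\theta$ at $x$, let $t(\theta)\in[0,\infty]$ be the first time at which its ray meets a lift of one of the $N$ balls. On $\theta^\perp$, the Hessian of $B_\theta$ is at least $1-\varepsilon$ by comparison. It is also at least $\tanh t(\theta)$, by the Riccati equation along the initial segment of the ray, where the curvature is $-1$. Hence
$$\operatorname{Hess}_xB_\theta\ge(1-\beta(\theta))(I-\theta\otimes\theta),\qquad\beta(\theta)=\min(\varepsilon,\,2e^{-2t(\theta)}).$$
Define
$$\beta^*(\theta')=\sup_\theta\Bigl(\beta(\theta)-\frac{|\theta-\theta'|^2}{700}\Bigr),\qquad\psi(x)=\int\beta^*(\theta')\,d\theta'\ \ge0.$$
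Put $\bar\beta=\int\beta(u)\,dv$. Then $\bar\beta\le\varepsilon$, and (5) gives $\bar\beta\le\psi(x)+D/100$.

If $\eta\ge1/36$, use $K\ge(1-\varepsilon)(I-H)$. By (4),
$$|\operatorname{Jac}F(y)|\le e^{-1/504}(1-\varepsilon)^{-3}<1.$$
If $\eta<1/36$, then $I-H\ge I/2$, so $K\ge I-H-\bar\beta I\ge(1-2\bar\beta)(I-H)$. By (4),
$$\log|\operatorname{Jac}F(y)|\le-\frac D{14}+7\bar\beta\le7\psi(x).$$
In both cases $|\operatorname{Jac}F|\le e^{7\psi\circ F}$. Since $F$ is onto, the area formula gives
$$\operatorname{Vol}(M)\ge\int_{(M,g)}e^{-7\psi}\ge\operatame{Vol}(M,g)-7\int_{(M,g)}\psi.\tag6$$

*Step 3: the integral of $\psi$.* Suppose that $\beta(\theta)>|\theta-\theta'|^2/700$, and put $t=t(\theta)$. Then $|\theta-\theta'|\le Ce^{-t}$. The ray of $\theta$ meets a lifted ball at time $t$. Let $q$ be the center of that ball and $d=d(x,q)$, so that $|d-t|\le1$. By comparison with curvature $-1/4$, the vector $\theta$ is within $Ce^{-d/2}$ of the direction to $q$.

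Hence $\beta^*$ is bounded by a sum over the lifted centers $q$. The term for $q$ equals $Ce^{-2d}$ on a spherical cap of radius $Ce^{-d/2}$ and is zero elsewhere. Thus
$$\psi(x)\le C\sum_qe^{-3d(x,q)}.$$
The centers form $N$ orbits, and spheres of radius $r$ in $X$ have area at most $Ce^{2r\sqrt{1+\varepsilon}}$. Integrating over a fundamental domain gives $\int_{(M,g)}\psi\le CN$. Together with (6), this proves the theorem. ∎

## 4. Modular manifolds: the logarithm is attained

Let $\omega=e^{2\pi i/3}$ and $\mathcal O=\mathbb Z[\omega]$. The group $PSL_2(\mathcal O)$ has covolume $V/6$ and preserves a tessellation of $\mathbb H^3$ by regular ideal tetrahedra. It acts transitively on the set $\mathbb Q(\omega)\cup\{\infty\}$ of cusp points; see [10]. We use the upper half-space coordinates $(w,y)\in\mathbb C\times(0,\infty)$.

Let $p\equiv7\pmod{12}$ be a prime, and write $p=|\mathfrak p|^2$ with $\mathfrak p\in\mathcal O$. Let $\Gamma\subset PSL_2(\mathcal O)$ consist of the matrices whose lower left entry is divisible by $\mathfrak p$. Its index is $p+1$, so the orbifold $Y=\mathbb H^3/\Gamma$ has volume $(p+1)V/6$.

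The group $\Gamma$ has no element of order 2, since a triangular matrix of trace zero and determinant one would give a square root of $-1$ in $\mathcal O/\mathfrak p=\mathbb F_p$. So its nontrivial finite subgroups are cyclic of order 3. We call their axes *singular lines*. A matrix of order 3 has its eigenvalues in $\mathcal O$, so both endpoints of a singular line are cusp points. Consequently, the stabilizer of such a line in $\Gamma$ has order 3.

The orbifold $Y$ has two cusps, represented by $\infty$ and $0$. They are exchanged by the involution $J(w)=-1/(\mathfrak pw)$, which normalizes $\Gamma$. The stabilizer $\Gamma_\infty$ consists of the maps $w\mapsto\omega^kw+a$ with $a\in\mathcal O$, and does not depend on $p$. The quotient $S=\mathbb C/\Gamma_\infty$ is a flat sphere with three cone points of angle $2\pi/3$. Thus the singular set of $Y$ consists of three lines with their six ends in the cusps.

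Adding one point at each cusp to the underlying space of $Y$ gives a closed orientable 3-manifold. We denote it by $X_0(\mathfrak p)$.

**Theorem 5.** *For all sufficiently large primes $p\equiv7\pmod{12}$, the manifold $X_0(\mathfrak p)$ is hyperbolic, and*
$$\frac{p+1}6-C\log p\le\frac{\operatorname{Vol}(X_0(\mathfrak p))}V<c(X_0(\mathfrak p))\le\frac{p+5}6.$$

*Proof.* The middle inequality follows from Theorem 3 once hyperbolicity is known. We first triangulate $X_0(\mathfrak p)$, and then construct a metric to which Theorem 4 applies.

*Step 1: the triangulation.* If a tetrahedron of the tessellation has nontrivial stabilizer in $\Gamma$, this stabilizer has order 3. It fixes one vertex and rotates the opposite face, so it also preserves the tetrahedron across that face. The two tetrahedra form a bipyramid whose axis is a singular line. Every face with nontrivial stabilizer is the middle face of such a bipyramid.

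Replace each bipyramid by three tetrahedra around its axis. Now $\Gamma$ acts freely on tetrahedra and on faces, and it reverses no edge. The quotient is a singular triangulation of $X_0(\mathfrak p)$.

Let $k\le3$ be the number of orbits of bipyramids. Each of them contributes volume $2V/3$ to $Y$ and one tetrahedron to the triangulation. So the number of tetrahedra is $(p+1)/6+k/3$. Since this is an integer, $k=2$, and the number is $(p+5)/6$.

*Step 2: a cap for the cusp.* This step does not depend on $p$. It uses slowly varying warped metrics, as in [4, 8].

Near a cone point $w_i$ of $S$, use the smooth coordinate $z=(w-w_i)^3$. Choose a smooth conformal metric $\sigma$ on $S$ that equals $|dz|^2$ near the cone points. Choose also a function $\lambda$ on $S$, smooth and positive away from the cone points, that equals $|z|$ near them. Write $|dw|^2=e^{2\varphi}\sigma$, so that $e^\varphi=\frac13|z|^{-2/3}$ near the cone points, and put $r=\varphi-\log y$. Away from the singular lines, the hyperbolic metric of $\mathbb H^3/\Gamma_\infty$ becomes
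$$(dr-d\varphi)^2+e^{2r}\sigma.\tag7$$

Now regard $S\times(0,\infty)$ as $\mathbb R^3\setminus\{0\}$, with radial coordinate $r$. Let $\sigma_0$ be a metric of curvature 1 on $S$. Let $\chi$ be a smooth nondecreasing function equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. With $s=\chi(r/L)$, put
$$g_0=dr^2+\tfrac14\bigl(e^r-(1-s)e^{-r}\bigr)^2\bigl((1-s)\sigma_0+4s\sigma\bigr).$$
This is the metric of $\mathbb H^3$ for $r\le L$, and it equals $dr^2+e^{2r}\sigma$ for $r\ge2L$. As $L\to\infty$, on unit balls in the region $r\ge L$ it tends uniformly in $C^2$ to the hyperbolic metric $dr^2+e^{2r}(\text{flat metric})$. Fix $L$ so that all curvatures of $g_0$ are within $\varepsilon/2$ of $-1$.

For large $\rho$, the set $\{e^r\lambda\ge\rho\}$ lies in the region $r>2L$. On this set, replace $g_0$ by
$$g_1=\bigl(dr-\chi(e^r\lambda/\rho)\,d\varphi\bigr)^2+e^{2r}\sigma,$$
and put $g_1=g_0$ elsewhere. Where $e^r\lambda\ge2\rho$, this is the hyperbolic metric (7).

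Consider the zone $\rho\le e^r\lambda\le2\rho$. There the form $d\varphi$ and its first two covariant derivatives have $g_0$-norm $O(1/\rho)$, and the first two derivatives of $e^r\lambda/\rho$ are bounded. Away from the cone points this follows from compactness. Near a cone point it is seen in the coordinates $z$ and $t=e^{-r}$, in which
$$g_0=\frac{|dz|^2+dt^2}{t^2},\qquad d\varphi=-\tfrac23\,d\log|z|,\qquad e^r\lambda=\frac{|z|}t.\tag8$$
Thus $g_1-g_0=O(1/\rho)$ in $C^2$ on this zone. Fix $\rho$ so that all curvatures of $g_1$ are within $\varepsilon$ of $-1$.

Put
$$\widehat\Omega=\{e^r\lambda<3\rho\}\cup\{0\}\subset(\mathbb R^3,g_1),\qquad\Omega=\{e^\varphi\lambda<3\rho y\}\subset\mathbb H^3/\Gamma_\infty.$$
By (7), the complements of these two sets are isometric, and the isometry extends across their boundaries to a collar. The set $\Omega$ contains the singular lines and a neighborhood of the cusp.

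Near a cone point we have $e^\varphi\lambda=|w-w_i|/3$. So there is $h>0$ such that, below height $2h$, the preimage of $\Omega$ in $\mathbb H^3$ consists of the tubes $|w-w_i|<9\rho y$, with disjoint closures. These are the tubes of some fixed radius $R$ about the singular lines ending at $\infty$.

Correspondingly, outside a compact set $\widehat\Omega$ consists of three legs. Each leg is a part of the cone $\Theta=\{|z|<3\rho t\}$, with the metric $g_1$ defined on all of $\Theta$ by means of (8). This metric is invariant under $(z,t)\mapsto(\alpha z,|\alpha|t)$ for $\alpha\in\mathbb C^*$, and under $z\mapsto\bar z$. In normal coordinates about the axis it therefore has the form
$$d\varrho^2+a_1(\varrho)^2d\theta^2+a_2(\varrho)^2d\ell^2.$$
In particular, $\ell\mapsto-\ell$ is an isometry too. A collar of $\partial\Theta$ is isometric to a collar of the boundary of the tube about a singular line. Every rotation, translation and reflection of that tube thus extends from the collar to an isometry of $\Theta$.

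*Step 3: separation.* For a cusp point $\xi$, let $B_\xi(h)$ be the image of $\{y>h\}$ under an element of $\langle\Gamma,J\rangle$ taking $\infty$ to $\xi$. We show that the following statements hold for large $p$.

(a) The horoballs $B_\xi(h)$ are pairwise disjoint.

(b) The $R$-tubes about two distinct singular lines can meet only inside $B_\xi(2h)$, where $\xi$ is a common endpoint of the lines.

(c) The $R$-tube about a singular line meets $B_\xi(h)$ only if $\xi$ is an endpoint of the line.

(d) The part of a singular line outside these horoballs has length at most $C\log p$.

An element of $\langle\Gamma,J\rangle$ that does not fix $\infty$, normalized to have determinant 1, has lower left entry of modulus at least $p^{1/4}$. This gives (a), for any fixed height in place of $h$.

Next, for any fixed $R'$ and large $p$, two singular lines at distance at most $R'$ have a common endpoint. Indeed, let $\gamma_1,\gamma_2\in\Gamma$ be rotations about them. Both move some point by a bounded distance, so $|\operatorname{tr}[\gamma_1,\gamma_2]|$ is bounded in terms of $R'$. Both are triangular modulo $\mathfrak p$, so $\operatorname{tr}[\gamma_1,\gamma_2]\equiv2\pmod{\mathfrak p}$. For large $p$ this trace equals 2, which means that $\gamma_1$ and $\gamma_2$ have a common fixed point. Together with the choice of $h$, this gives (b).

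To prove (c), take a point of $B_\xi(h)$ in the tube about a singular line $l$. This point is within bounded distance of a singular line $l'$ ending at $\xi$. So $l$ and $l'$ have a common endpoint. If $l$ does not end at $\xi$, the common endpoint is some $\zeta\ne\xi$. Distinct singular lines ending at $\infty$ are at Euclidean distance at least $1/\sqrt3$ from each other. Hence our point, being near both $l$ and $l'$, lies in $B_\zeta(h')$ for a fixed $h'>0$. This contradicts (a) for the height $\min(h,h')$.

Finally, the singular lines fall into at most three orbits under $PSL_2(\mathcal O)$. So the distance between the standard horoballs at the two ends of such a line is bounded, where standard horoballs are the images of $\{y>1\}$ under $PSL_2(\mathcal O)$. The horoball $B_\xi(1)$ is either standard, or standard and shrunk by the distance $\frac12\log p$. This gives (d).

*Step 4: the metric.* Let $\Omega_Y\subset Y$ be the union of the $R$-tubes about the three singular lines and the copies of $\Omega\cap\{y>h\}$ in the two cusps. By (a)–(c), it consists of two cusp pieces as in Step 2, joined by three disjoint embedded tubes. By (d), the tubes have length $O(\log p)$. In particular, $\operatorname{Vol}(\Omega_Y)=O(\log p)$.

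Remove $\Omega_Y$. In its place insert two copies of $\widehat\Omega$, with their legs cut off along discs $\ell=\text{const}$, joined by three segments of $\Theta$. The metrics fit together smoothly, by the last paragraph of Step 2.

Topologically, we have replaced a handlebody in $X_0(\mathfrak p)$ by another one. In both, the same three meridians bound discs that cut the handlebody into two balls. So the resulting manifold is again $X_0(\mathfrak p)$.

The new metric $g$ has all curvatures within $\varepsilon$ of $-1$. It is hyperbolic outside the inserted handlebody, which is covered by $O(\log p)$ balls of radius 1. Also
$$\operatorname{Vol}(X_0(\mathfrak p),g)\ge\operatorname{Vol}(Y\setminus\Omega_Y)\ge\frac{(p+1)V}6-C\log p.$$
Theorem 4 now gives hyperbolicity and the first inequality. ∎

For large $x$ there is a prime $p\equiv7\pmod{12}$ between $x$ and $2x$. So Theorems 3 and 5 together give the result announced in the introduction.

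**Corollary 2.** *For all sufficiently large $v$,*
$$\kappa\log v\ \le\ \inf_M\Bigl(c(M)-\frac{\operatorname{Vol}(M)}V\Bigr)\ \le\ C\log v,$$
*where $M$ ranges over closed orientable hyperbolic 3-manifolds of volume at least $v$.*

**Remarks.** 1. Theorem 3 shows why the equality $c(M)=\operatorname{Vol}(M)/V$ of [1] needs a cusp. The link of an ideal vertex is a torus, which can be tiled by any number of equilateral triangles at no cost. The link of the vertex of a closed manifold is a sphere, and Lemma 1 applies to it.

2. Theorems 3 and 5 also give the order of the volume lost in passing from the orbifold to its compactified underlying space. The difference $\operatorname{Vol}(Y)-\operatorname{Vol}(X_0(\mathfrak p))$ lies between two positive multiples of $\log p$ for large $p$.

3. We have found the order of the second term, but not its coefficient: the constants in Corollary 2 do not match. Likewise, we determine $c(X_0(\mathfrak p))$ only up to $O(\log p)$. We do not know whether the finite set of closed hyperbolic manifolds with $c(M)=\lceil\operatorname{Vol}(M)/V\rceil$ is empty.
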